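\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\taumax{\overline\tau}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{The exact reaction delay threshold for clustering and consensus\\ in the Hegselmann-Krause model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which reaction delays the opinions converge in the Hegselmann-Krause model with symmetric communication weights. If the influence function is bounded by one and the delay is below $\pi/2$, then every solution converges to a configuration of clusters. The influence function may be compactly supported, discontinuous or nonmonotone, and no connectivity or smallness of the initial datum is required. Each agent may have its own distribution of reaction times, of which only the mean is restricted. The result holds in any dimension, for finitely many agents and for the mean-field model. For positive influence functions with a limit at infinity we obtain exponential decay of the diameter, uniformly in the number of agents, and a formula for the consensus opinion. The threshold is exact: for every nonincreasing Lipschitz influence function decaying from one to zero, each delay above $\pi/2$ admits periodic solutions, and we also settle the critical case. The proof replaces the maximum principle, which fails in this regime, by a frequency inequality of Popov type.
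\end{abstract}

\section{Introduction}\label{sec:Intro}

This paper is concerned with the long-time behavior of the Hegselmann-Krause model \cite{HK} when the agents need time to react to what they observe. In the simplest version, the opinions $x_i=x_i(t)\in\R^d$ of $N$ agents obey
\begin{equation}\label{eq:HK}
 \dot x_i(t)=\frac1N\sum_{j=1}^N\psi\big(|x_j(t-\tau)-x_i(t-\tau)|\big)\,\big(x_j(t-\tau)-x_i(t-\tau)\big),\qquad i=1,\dots,N,
\end{equation}
with a \emph{reaction delay} $\tau\ge0$ and an \emph{influence function} $\psi:[0,\infty)\to[0,1]$. The characteristic choice is that of \emph{bounded confidence}, where $\psi$ has compact support; the classical example is the indicator function of $[0,R)$. Without delay the opinions converge to \emph{clusters} that no longer influence each other, see \cite{BHT,JM} and, for a continuum of agents, \cite{HO}. If $\psi$ is continuous and positive, there is a single cluster and one speaks of \emph{consensus}.

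For a \emph{transmission delay}, which affects $x_j$ but not the agent's own opinion $x_i$, Haskovec \cite{H1} proved that consensus is reached for every delay and every positive $\psi$, in the case of normalized weights. Related unconditional results were obtained in \cite{H2,RC,CP}. These proofs rely on the fact that the opinions never leave the convex hull of their past values. As explained in \cite[Section 2]{H1}, a reaction delay behaves differently: the agents overshoot, and convergence fails when the delay is long. This raises the question of exactly how much reaction delay the nonlinear model tolerates.

The answer is known for linear systems. On a fixed undirected network with largest Laplacian eigenvalue $\Lambda$, the condition is $\Lambda\tau<\pi/2$ \cite{OM}. For a scalar linear equation with distributed delay, it suffices that the mean delay satisfies the corresponding bound \cite{Kr,BC}. For the nonlinear model, the results known to us give sufficient conditions only, and assume that $\psi$ is positive everywhere. Consensus under a smallness condition on $\tau$ is treated in the overview \cite{H3}, and distributed reaction delays in the Cucker-Smale model in \cite{HM}. The recent work \cite{CHP} allows both types of delay, under a condition that depends on the initial datum and limits the total delay to about $0.157$ even for $\psi\equiv1$. We are not aware of a convergence theorem for general initial data in the bounded confidence case, for any $\tau>0$.

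We prove that the linear threshold $\pi/2$ is also the global nonlinear threshold, and that this includes bounded confidence. We do so for a more general model than \eqref{eq:HK}. The agents are labeled by the points $\xi$ of a probability space $(\Omega,m)$, and the reaction times of agent $\xi$ are distributed according to a probability measure $P_\xi$ on $[0,\taumax]$. With the notation
\[
 u_{\xi\eta}(t):=x_\xi(t)-x_\eta(t),\qquad \psi_{\xi\eta}(t):=\psi(|u_{\xi\eta}(t)|),
\]
the model reads
\begin{equation}\label{eq:gen}
 \dot x_\xi(t)=v_\xi(t):=-\int_{[0,\taumax]}F_\xi(t-s)\d P_\xi(s),\qquad
 F_\xi(t):=\int_\Omega\psi_{\xi\eta}(t)\,u_{\xi\eta}(t)\d m(\eta),
\end{equation}
with the trajectories prescribed on $[-\taumax,0]$. The uniform measure on $\{1,\dots,N\}$ and $P_\xi=\delta_\tau$ give \eqref{eq:HK}. A nonatomic measure $m$ gives the mean-field model, written along its characteristics.

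The proof has three steps. First, we use that $F$ is both the gradient of an energy and the image of $x$ under a graph Laplacian. Combining these two facts in the manner of Popov's criterion \cite{Popov,Halanay}, we show that the total dissipation is finite. The key point is that one Popov multiplier serves all delay distributions with a given bound on the mean, with no loss in the constant. The idea of imposing a common frequency condition on heterogeneous agents comes from the linear theory, see, e.g., \cite{LV}. Second, we deduce from finite dissipation that the distribution of opinions converges, and then that the individual opinions do. This order follows the undelayed analysis in \cite{HO}, whose monotone convex functionals are not available here. Third, we recover a maximum principle far away from the bulk of the population, which leads to bounds that hold for all agents at once.

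The method needs symmetric weights and delay distributions that do not change in time. It does not cover the normalized weights of \cite{H1} or the additional transmission delay of \cite{CHP}. For time-varying delays the constant $\pi/2$ is false already in the linear scalar case, where the sharp value is $3/2$, see \cite{Yorke}.

Section \ref{sec:mam} contains the assumptions and the main results. We derive the dissipation estimate in Section \ref{sec:diss} and prove convergence to clusters in Section \ref{sec:clust}. Section \ref{sec:cons} deals with uniform bounds and exponential consensus, and Section \ref{sec:opt} with optimality.

\section{Motivation, assumptions and main results}\label{sec:mam}

To see which threshold to expect, split the agents of \eqref{eq:HK} into two groups, each holding a common opinion. The difference $w$ of the two opinions solves
\begin{equation}\label{eq:w}
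 \dot w(t)=-\psi(|w(t-\tau)|)\,w(t-\tau).
\end{equation}
If $\psi$ is continuous with $\psi(0)=1$, the linearization at zero has the characteristic equation $\lambda=-e^{-\lambda\tau}$. All its roots have negative real part exactly when $\tau<\pi/2$, so this is the best one can hope for. For $\tau>1/e$ the roots are nonreal and the solutions oscillate, see \cite{Smith}. In most of the range $\tau<\pi/2$ we therefore cannot argue with shrinking convex hulls, and even the boundedness of solutions has to be proved.

We assume that $\psi$ is Borel measurable and that, for some \emph{confidence radius} $R\in(0,\infty]$,
\begin{equation}\label{ass:psi}
 0\le\psi\le1,\qquad \inf_{s\in[a,b]}\psi(s)>0\quad\mbox{whenever } 0<a\le b<R.
\end{equation}
Any other upper bound on $\psi$ reduces to this one by rescaling time. The measures $P_\xi$ depend measurably on $\xi$, and for some $\theta>0$,
\begin{equation}\label{ass:P}
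 \int_{[0,\taumax]} s\d P_\xi(s)\le\theta\qquad\mbox{for all }\xi\in\Omega.
\end{equation}
The maximal delay $\taumax\in(0,\infty)$ is arbitrary.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(m;\R^d)$. A \emph{solution} of \eqref{eq:gen} is a family $x_\xi(t)$, measurable in $\xi$ and continuous in $t\ge-\taumax$, such that $\xi\mapsto\sup_{t\le T}|x_\xi(t)|$ is in $L^2(m)$ for every $T$, and $x_\xi(t)=x_\xi(0)+\int_0^tv_\xi(s)\d s$ for all $\xi$ and $t\ge0$. The bound
\begin{equation}\label{Fbound}
 |F_\xi(t)|\le|x_\xi(t)|+\|x(t)\|
\end{equation}
then justifies the exchanges of integrals over $\Omega$ and over bounded time intervals made below. Our results apply to every solution. Existence and uniqueness follow by Picard iteration if $z\mapsto\psi(|z|)z$ is Lipschitz continuous. They follow by the method of steps, for any $\psi$, if the delays are bounded away from zero.

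When the agents have different reaction times, the mean opinion is not conserved. Its role is taken by the mean of
\begin{equation}\label{def:y}
 y_\xi(t):=x_\xi(t)-\int_0^{\taumax}k_\xi(s)F_\xi(t-s)\d s,\qquad k_\xi(s):=P_\xi((s,\taumax]).
\end{equation}
This is the opinion that agent $\xi$ would hold after reacting to everything it has observed up to time $t$. The vector
\[
 x^*:=\int_\Omega y_\xi(0)\d m(\xi)
\]
is given explicitly by the initial datum. If all $P_\xi$ coincide, it is the mean opinion at $t=0$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let \eqref{ass:psi} and \eqref{ass:P} hold, and assume one of the conditions
\begin{itemize}
\item[(a)] $\theta<\pi/2$;
\item[(b)] $\theta=\pi/2$ and $\sup_{s\ge\eps}\psi(s)<1$ for every $\eps>0$.
\end{itemize}
Then for every solution of \eqref{eq:gen} there is a set $Z\subset\R^d$, whose distinct points are at distance at least $R$ from each other, such that
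\[
 x^\infty_\xi:=\lim_{t\to\infty}x_\xi(t)\quad\mbox{exists and belongs to $Z$ for $m$-almost every }\xi.
\]
Moreover, $\int_\Omega x_\xi^\infty\d m(\xi)=x^*$. In particular, if $R=\infty$, almost every opinion converges to $x^*$.
\end{theorem}

In the discrete model, ``almost every'' means ``every''. The bound on the mean delay must be imposed on each agent and cannot be averaged over the population. Indeed, for $\psi\equiv1$ the difference of any two agents with the same delay $\tau$ solves $\dot w(t)=-w(t-\tau)$, whatever the others do.

The next theorem controls all agents uniformly. Its second part is the analogue, for reaction delays and symmetric weights, of the discrete and mean-field consensus theorems of \cite{H1}.

\begin{theorem}\label{thm:cons}
Let \eqref{ass:psi} and \eqref{ass:P} hold with $\theta<\pi/2$. Consider a solution of \eqref{eq:gen} with $|x_\xi(t)|\le M_0$ for all $\xi\in\Omega$ and $t\in[-\taumax,0]$.
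\begin{itemize}
\item[(i)] If $\psi(s)\to0$ as $s\to\infty$, then $|x_\xi(t)|\le M$ for all $\xi$ and $t$. In particular, there are finitely many clusters.
\item[(ii)] If $\psi$ is continuous and positive on $[0,\infty)$ and has a limit at infinity, then
\[
 \sup_{\xi\in\Omega}|x_\xi(t)-x^*|\le Ce^{-ct}\qquad\mbox{for all }t\ge0.
\]
\end{itemize}
The constants $M,C,c>0$ depend only on $\psi$, $\theta$, $\taumax$ and $M_0$.
\end{theorem}

For the usual influence functions, Theorem \ref{thm:main} cannot be improved for any individual choice of $\psi$, $N$ and $d$.

\begin{theorem}\label{thm:sharp}
Let $N\ge2$ and $d\ge1$. Let $\psi$ be Lipschitz continuous and nonincreasing, with $\psi(0)=1$ and $\lim_{s\to\infty}\psi(s)=0$. Then all solutions of \eqref{eq:HK} converge as $t\to\infty$ if and only if
\[
 \tau<\frac\pi2,\qquad\mbox{or}\qquad \tau=\frac\pi2\ \mbox{ and }\ \psi(s)<1\ \mbox{ for all }s>0.
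\]
In every other case there is a nonconstant solution with period $4\tau$.
\end{theorem}

For example, with $\psi(s)=(1+s^2)^{-\beta}$, $\beta>0$, or $\psi(s)=e^{-s^2}$, consensus is reached from all initial data precisely when $\tau\le\pi/2$. If the factor $1/N$ in \eqref{eq:HK} is replaced by $1/(N-1)$, the threshold becomes $\frac{N-1}{N}\frac\pi2$. For $N=2$ this is the value $\pi/4$ of the linear examples in \cite{H1,CHP}.

Finally, the method shows that the delay margin of \cite{OM} remains valid when the links of a network weaken, break and reappear according to the opinions.

\begin{theorem}\label{thm:net}
Let $a_{ij}=a_{ji}\ge0$ for $1\le i,j\le N$, and let $\Lambda$ be the largest eigenvalue of the Laplacian of the graph with these weights. Let $\phi_{ij}=\phi_{ji}:[0,\infty)\to[0,1]$ be Borel functions. If \eqref{ass:P} holds with $\Lambda\theta<\pi/2$, then every solution of
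\[
 \dot x_i(t)=-\int_{[0,\taumax]}F_i(t-s)\d P_i(s),\qquad F_i=\sum_{j=1}^Na_{ij}\,\phi_{ij}(|x_i-x_j|)\,(x_i-x_j),
\]
converges as $t\to\infty$.
\end{theorem}

\section{Dissipation estimate for the Hegselmann-Krause model \eqref{eq:gen}}\label{sec:diss}

In this section $\theta>0$ is arbitrary. We fix a solution, write $\iint$ for integration with respect to $m\otimes m$, and set
\[
 \gamma:=\frac{2\theta}{\pi},\qquad q:=\frac{4\theta}{\pi^2},\qquad W(r):=\int_0^rs\psi(s)\d s.
\]
The energy, the dissipation and the Laplacian of the configuration at time $t$ are
\[
 E(t):=\frac12\iint W(|u_{\xi\eta}|),\qquad D(t):=\frac12\iint\psi_{\xi\eta}|u_{\xi\eta}|^2,\qquad
 (L(t)g)_\xi:=\int_\Omega\psi_{\xi\eta}\,(g_\xi-g_\eta)\d m(\eta).
\]
By the symmetry of $\psi_{\xi\eta}$, for $g,h\in L^2(m;\R^d)$ we have
\begin{equation}\label{sym}
 \langle Lg,h\rangle=\frac12\iint\psi_{\xi\eta}\,(g_\xi-g_\eta)\cdot(h_\xi-h_\eta).
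\end{equation}
Since $F=Lx$, it follows that $\langle F,x\rangle=D$ and $\int_\Omega F_\xi\d m(\xi)=0$. The first lemma collects the remaining properties of the interaction that we need.

\begin{lemma}\label{lem:struct}
The operator norm of $L$ satisfies $\|L\|\le1$, and
\begin{equation}\label{sector}
 \|F\|^2\le\|L\|\,D,\qquad \|F\|^2\le\frac12\iint\psi_{\xi\eta}^2|u_{\xi\eta}|^2.
\end{equation}
The functions $W(|u_{\xi\eta}|)$ and $E$ are locally absolutely continuous on $[0,\infty)$, and almost everywhere
\begin{equation}\label{chain}
 \ddt W(|u_{\xi\eta}|)=\psi_{\xi\eta}\,u_{\xi\eta}\cdot(v_\xi-v_\eta),\qquad \dot E=\langle F,v\rangle.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sym}, $L$ is self-adjoint and $0\le\langle Lg,g\rangle\le\frac12\iint|g_\xi-g_\eta|^2\le\|g\|^2$. Hence $\|L\|\le1$ and $L^2\le\|L\|L$, which gives the first inequality in \eqref{sector}. The second follows from \eqref{sym} with $g=x$, $h=F$, the Cauchy-Schwarz inequality, and $\frac12\iint|F_\xi-F_\eta|^2\le\|F\|^2$.

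For an absolutely continuous real function $a$, the formula $\int_{a(t_0)}^{a(t_1)}g(b)\d b=\int_{t_0}^{t_1}g(a(t))\dot a(t)\d t$ holds for continuous $g$. By the monotone class theorem it extends to bounded Borel $g$. Taking $a=|u_{\xi\eta}|^2/2$ and $g(b)=\psi(\sqrt{2b})$ gives the first identity in \eqref{chain}. The second follows by integration and \eqref{sym}.
\end{proof}

The constant $\pi/2$ enters through the following trigonometric inequality. Equality holds for $P=\delta_\theta$ and $\omega=\pi/(2\theta)$.

\begin{lemma}\label{lem:trig}
Let $P$ be a probability measure on $[0,\infty)$ with mean at most $\theta$. Then
\[
 \int\Big(\frac{\sin\omega s}{\omega}-q\cos\omega s\Big)\d P(s)\le\gamma\qquad\mbox{for all }\omega\neq0.
\]
\end{lemma}

\begin{proof}
By symmetry and scaling we may assume $\omega>0$ and $\theta=\pi/2$, so that $\gamma=1$ and $q=2/\pi$. With $\rho:=\sqrt{1+q^2\omega^2}$ and $\alpha:=\arctan(q\omega)$, the claim becomes
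\begin{equation}\label{trig1}
 \rho\int\sin(\omega s-\alpha)\d P(s)\le\omega.
\end{equation}
If $\omega\ge4/3$, then $\rho^2/\omega^2\le9/16+4/\pi^2<1$, and \eqref{trig1} follows.

Let $\omega<4/3$, and put $z:=\pi\omega/2\in(0,2\pi/3)$ and $b:=z-\alpha$. We claim that
\[
 \alpha\le b\le\pi/2.
\]
The first inequality holds because $\alpha\le2\omega/\pi\le z/2$. The second is clear for $\omega\le1$. For $1<\omega<4/3$ it follows from $z-\pi/2<\pi/6<\arctan(2/\pi)<\alpha$.

Next, the tangent to the sine at $b$ lies above its graph on the half-line $[-b,\infty)$:
\[
 \sin w\le\sin b+(w-b)\cos b\qquad\mbox{for all }w\ge-b.
\]
Indeed, $\sin w-w\cos b$ is nondecreasing on $[-b,b]$ and nonincreasing on $[b,\pi/2]$, and for $w\ge\pi/2$ it does not exceed its value at $\pi/2$. We apply this to $w=\omega s-\alpha\ge-b$. The mean of $w$ under $P$ is at most $b$, and $\cos b\ge0$. So the left-hand side of \eqref{trig1} is at most $\rho\sin b=\sin z-q\omega\cos z$.

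Since $\omega=qz$, it remains to prove that
\[
 g(z):=\frac{\sin z}{z}-q^2\cos z\le q\qquad\mbox{for }0<z<\pi.
\]
We have
\[
 g'(z)=\Big(q^2-\frac{1-z\cot z}{z^2}\Big)\sin z,\qquad
 \frac{1-z\cot z}{z^2}=\sum_{n=1}^\infty\frac{2}{n^2\pi^2-z^2}.
\]
The last function is increasing on $(0,\pi)$ and equals $q^2$ at $z=\pi/2$. Therefore $g(z)\le g(\pi/2)=q$.
\end{proof}

We now turn Lemma \ref{lem:trig} into an estimate for a single agent. The change of variable \eqref{def:y} is of the type used in control theory to remove input delays \cite{Artstein}.

\begin{lemma}\label{lem:Popov}
For every $\xi\in\Omega$ we have $\dot y_\xi=-F_\xi$ almost everywhere on $(0,\infty)$, and for $0\le t_0\le T$,
\[
 \int_{t_0}^TF_\xi\cdot(x_\xi+qv_\xi)\d t+\frac12|y_\xi(T)|^2
 \le\gamma\int_{t_0}^T|F_\xi|^2\d t+\frac12|y_\xi(t_0)|^2+\theta\int_{t_0-\taumax}^{t_0+\taumax}|F_\xi|^2\d t.
\]
\end{lemma}

\begin{proof}
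We omit the index $\xi$. By Fubini's theorem, $x(t)-y(t)=\int\big(\int_{t-s}^tF(\sigma)\d\sigma\big)\d P(s)$. The derivative of this expression is $F+v$, so $\dot y=-F$. Introduce the signed measure $\nu:=k(s)\d s-qP$ on $[0,\taumax]$. Then $x+qv=y+\nu*F$, and consequently
\[
 \int_{t_0}^TF\cdot(x+qv)\d t+\frac12|y(T)|^2-\frac12|y(t_0)|^2=\int_{t_0}^TF\cdot(\nu*F)\d t.
\]
Let $F^+$ and $F^-$ be the restrictions of $F$ to $[t_0,T]$ and to $[t_0-\taumax,t_0)$, extended by zero to $\R$. On $[t_0,T]$ we have $\nu*F=\nu*F^++\nu*F^-$. By Lemma \ref{lem:trig}, the Fourier transform of $\nu$ satisfies
\[
 \mathrm{Re}\,\widehat\nu(\omega)=\int\cos\omega s\d\nu(s)=\int\Big(\frac{\sin\omega s}{\omega}-q\cos\omega s\Big)\d P(s)\le\gamma
 \qquad\mbox{for }\omega\ne0.
\]
Plancherel's theorem therefore gives $\int_\R F^+\cdot(\nu*F^+)\d t\le\gamma\int_{t_0}^T|F|^2\d t$. The total variation of $\nu$ is at most $\theta+q\le2\theta$, and $\nu*F^-$ vanishes after time $t_0+\taumax$. By Young's inequality,
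\[
 \int_\R F^+\cdot(\nu*F^-)\d t\le2\theta\,\|F\|_{L^2(t_0,t_0+\taumax)}\|F\|_{L^2(t_0-\taumax,t_0)}
 \le\theta\int_{t_0-\taumax}^{t_0+\taumax}|F|^2\d t.\qedhere
\]
\end{proof}

Since $F$ has mean zero, the first assertion of the lemma yields the conservation law
\begin{equation}\label{cons}
 \int_\Omega y_\xi(t)\d m(\xi)=x^*\qquad\mbox{for all }t\ge0.
\end{equation}
The number $q$ is the same for all agents. We may therefore integrate the inequality of Lemma \ref{lem:Popov} over $\Omega$ and use $\langle F,x+qv\rangle=D+q\dot E$. This gives the dissipation estimate
\begin{equation}\label{diss}
 \int_{t_0}^T\big(D-\gamma\|F\|^2\big)\d t+qE(T)+\frac12\|y(T)\|^2
 \le qE(t_0)+\frac12\|y(t_0)\|^2+\theta\int_{t_0-\taumax}^{t_0+\taumax}\|F\|^2\d t,
\end{equation}
whose right-hand side does not depend on $T$.

\section{Asymptotic clustering in the discrete and mean-field models}\label{sec:clust}

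For $\eps>0$, let $D_\eps$ and $F^\eps$ be defined as $D$ and $F$, with the integration restricted to the set where $|u_{\xi\eta}|\ge\eps$.

\begin{lemma}\label{lem:reg}
Suppose that $\sup_{t\ge0}\|y(t)\|<\infty$ and that $\int_0^\infty D_\eps\d t<\infty$ for every $\eps>0$. Then $\|x(t)-y(t)\|\to0$ as $t\to\infty$, $\sup_t\|x(t)\|<\infty$, and $x_\xi$ is uniformly continuous for almost every $\xi$.
\end{lemma}

\begin{proof}
We have $|F_\xi-F^\eps_\xi|\le\eps$ and, by Jensen's inequality, $\|F^\eps\|^2\le2D_\eps$. From \eqref{def:y},
\begin{equation}\label{xy}
 \|x(t)-y(t)\|\le\int_{t-\taumax}^t\|F(s)\|\d s.
\end{equation}
Hence $\limsup_{t\to\infty}\|x-y\|\le\taumax\eps$ for every $\eps>0$, which proves the first two claims. Taking $\eps=1$, we see that for almost every $\xi$ the function $F_\xi$ is the sum of a bounded and a square integrable function of time. The same then holds for $v_\xi$, so $x_\xi$ is uniformly continuous.
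\end{proof}

The following elementary fact will prevent agents from traveling back and forth between clusters.

\begin{lemma}\label{lem:gap}
Let $r>0$ and let $g:[0,\infty)\to[0,\infty)$ be uniformly continuous. If the set $\{t:a\le g(t)\le b\}$ has finite measure for all rational $0<a<b<r$, then either $\lim_{t\to\infty}g(t)=0$ or $\liminf_{t\to\infty}g(t)\ge r$.
\end{lemma}

\begin{proof}
Suppose that $g(t_n)\to\ell\in(0,r)$ along a sequence $t_n\to\infty$. Choose rational $a,b$ with $0<a<\ell<b<r$. By uniform continuity, $g$ stays in $[a,b]$ on intervals of a fixed length around all late $t_n$, contrary to the assumption. So $g$ has no limit point in $(0,r)$. Its limit points form an interval in $[0,\infty]$, and the claim follows.
\end{proof}

The next lemma is a convergence criterion that is valid for any value of $\theta$.

\begin{lemma}\label{lem:conv}
Let \eqref{ass:psi} and \eqref{ass:P} hold. If a solution satisfies
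\begin{equation}\label{crit}
 \gamma\limsup_{t\to\infty}\|L(t)\|<1,
\end{equation}
then the conclusions of Theorem \ref{thm:main} hold for it.
\end{lemma}

\begin{proof}
By \eqref{sector} and \eqref{crit}, there is $c>0$ with $D-\gamma\|F\|^2\ge cD$ for all large $t$. So \eqref{diss} gives
\[
 \int_0^\infty D\d t<\infty,\qquad \sup_{t\ge0}\|y(t)\|<\infty,
\]
and Lemma \ref{lem:reg} applies. By \eqref{sector} and \eqref{xy}, both $\|F\|$ and $\|x-y\|$ belong to $L^2(0,\infty)$.

\emph{Step 1: the distribution of opinions converges.}
Let $\varphi\in C_c^2(\R^d)$ and let $\ell$ be the Lipschitz constant of $\nabla\varphi$. Since $\dot y=-F$,
\[
 \ddt\int_\Omega\varphi(y_\xi)\d m(\xi)=-\langle\nabla\varphi(x),Lx\rangle+\langle\nabla\varphi(x)-\nabla\varphi(y),F\rangle.
\]
By \eqref{sym}, the modulus of the right-hand side is at most $\ell\,(D+\|x-y\|\,\|F\|)$, which is integrable on $(0,\infty)$. Hence $\int\varphi(y_\xi(t))\d m$ converges, and so does $\int\varphi(x_\xi(t))\d m$. Let $\mu_t$ be the image of $m$ under $\xi\mapsto x_\xi(t)$. The second moments of these measures are bounded, so they converge weakly to a probability measure $\mu$.

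\emph{Step 2: the limit consists of separated clusters.}
For $0<a<b<R$, consider the open set $U:=\{(z,z'):a<|z-z'|<b\}$. Then
\[
 (\mu\otimes\mu)(U)\le\liminf_{t\to\infty}(\mu_t\otimes\mu_t)(U)\le\liminf_{t\to\infty}\frac{2D(t)}{a^2\inf_{[a,b]}\psi}=0.
\]
Thus distinct points of $Z:=\mathrm{supp}\,\mu$ are at distance at least $R$. In particular, $Z$ is at most countable and each of its points is an atom of $\mu$.

\emph{Step 3: the individual opinions converge.}
Fix $z\in Z$ and $0<a<b<r<R/2$. For all large $t$, the open ball $B(z,a/2)$ has $\mu_t$-measure at least $\mu(\{z\})/2$. An opinion with $a\le|x_\xi-z|\le b$ is at a distance between $a/2$ and $3b/2<R$ from every point of this ball. By \eqref{ass:psi} there is $c'>0$ such that
\[
 D(t)\ge c'\,m\big(\{\xi:a\le|x_\xi(t)-z|\le b\}\big)\qquad\mbox{for all large }t.
\]
By Tonelli's theorem, almost every agent spends only a finite total time in this annulus. Lemmas \ref{lem:reg} and \ref{lem:gap} show that, for almost every $\xi$, either $x_\xi(t)\to z$ or $\liminf_{t\to\infty}|x_\xi(t)-z|\ge r$. Let $\Omega_z$ be the set of agents converging to $z$. By dominated convergence,
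\[
 m(\Omega_z)=\lim_{t\to\infty}\mu_t(B(z,r/2))\ge\mu(\{z\}).
\]
The sets $\Omega_z$ are disjoint and $\sum_{z\in Z}\mu(\{z\})=1$, so their union has full measure.

Since $x(t)$ is bounded in $L^2(m)$, it converges to $x^\infty$ also in $L^1(m)$. The formula for the mean follows from \eqref{cons} and $\|x-y\|\to0$.
\end{proof}

It remains to check \eqref{crit}. At the critical delay this takes an additional argument, because $\|L(t)\|$ may tend to one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a) we have $\gamma<1$ and $\|L\|\le1$, so Lemma \ref{lem:conv} applies.

In case (b) we have $\gamma=1$. The second inequality in \eqref{sector} gives
\[
 D-\|F\|^2\ge\frac12\iint\psi_{\xi\eta}(1-\psi_{\xi\eta})|u_{\xi\eta}|^2\ge\Big(1-\sup_{s\ge\eps}\psi(s)\Big)D_\eps.
\]
By \eqref{diss}, the hypotheses of Lemma \ref{lem:reg} are satisfied. Fix $r\in(0,R)$. For $0<a<b<r$, the integrability of $D_a$ and \eqref{ass:psi} imply that almost every pair of agents spends a finite total time at a distance in $[a,b]$. By Lemma \ref{lem:gap}, for almost every $(\xi,\eta)$,
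\begin{equation}\label{alt}
 \mbox{either}\quad u_{\xi\eta}(t)\to0\qquad\mbox{or}\qquad\liminf_{t\to\infty}|u_{\xi\eta}(t)|\ge r.
\end{equation}

Suppose that the first alternative holds for almost every pair. As $x(t)$ is bounded in $L^2(m)$, we get $\iint|u_{\xi\eta}(t)|\to0$. The mean of $x(t)$ tends to $x^*$ by \eqref{cons} and Lemma \ref{lem:reg}, so $x(t)\to x^*$ in $L^1(m)$. For almost every $\xi$, both $\eta\mapsto u_{\xi\eta}(t)$ and $\eta\mapsto x_\eta(t)-x^*$ thus tend to zero in measure. Their sum is the constant $x_\xi(t)-x^*$, which therefore tends to zero. The theorem holds with $Z=\{x^*\}$.

Suppose now that the second alternative in \eqref{alt} holds on a set of positive measure. By Fatou's lemma and Chebyshev's inequality, there are $\delta_0>0$ and a fixed ball with the following property: for all large $t$, the pairs with both opinions in the ball and $|u_{\xi\eta}(t)|>3r/4$ have measure at least $\delta_0$. Partition the ball into $n$ Borel cells of diameter at most $r/8$ and put $\delta:=\delta_0/n^2$. For each large $t$, the pigeonhole principle provides two cells, occupied by sets of agents $A,B\subset\Omega$, such that
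\[
 m(A)\ge\delta,\qquad m(B)\ge\delta,\qquad |u_{\xi\eta}(t)|\ge r/2\quad\mbox{on }A\times B.
\]
Every opinion is then at distance at least $r/4$ from all opinions in $A$ or from all opinions in $B$.

Put $\beta:=1-\sup_{s\ge r/4}\psi(s)>0$. For $g\in L^2(m;\R^d)$, let $g_A,g_B$ be its averages over $A,B$, and set
\[
 V:=\frac12\iint|g_\xi-g_\eta|^2,\qquad Q:=\iint(1-\psi_{\xi\eta})|g_\xi-g_\eta|^2.
\]
Jensen's inequality gives
\[
 Q\ge\beta\delta\int_\Omega\min\big\{|g_\xi-g_A|^2,|g_\xi-g_B|^2\big\}\d m(\xi),\qquad Q\ge\beta\delta^2|g_A-g_B|^2.
\]
Since $V$ is the variance of $g$, it follows that $V\le\|g-g_A\|^2\le4Q/(\beta\delta^2)$. Hence
\[
 \langle L(t)g,g\rangle=V-\frac Q2\le\Big(1-\frac{\beta\delta^2}8\Big)\|g\|^2\qquad\mbox{for all large }t.
\]
This proves \eqref{crit}, and Lemma \ref{lem:conv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}]
Let $m$ be the uniform measure on $\{1,\dots,N\}$. In the definitions of $L$, $D$ and $E$, use for the pair $(i,j)$ the bounded influence function $Na_{ij}\phi_{ij}$. The proofs of \eqref{sym}, \eqref{chain}, \eqref{diss} and the first inequality in \eqref{sector} are unchanged. By \eqref{sym} and $\phi_{ij}\le1$, we now have $\|L\|\le\Lambda$.

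As $\gamma\Lambda<1$, we obtain that $y$ is bounded and that $D$ and $\|F\|^2$ are integrable. By \eqref{xy}, $\|x-y\|$ is square integrable and tends to zero. Step 1 in the proof of Lemma \ref{lem:conv} therefore applies, and the empirical measures converge weakly to some $\mu$. Every limit point of $x_i(t)$ is an atom of $\mu$ of mass at least $1/N$, so there are finitely many of them. The limit set of a bounded continuous curve is connected, hence it is a single point.
\end{proof}

\section{Uniform bounds and exponential consensus}\label{sec:cons}

In this section the assumptions of Theorem \ref{thm:cons} are in force, and all constants depend only on $\psi,\theta,\taumax,M_0$. By \eqref{Fbound}, the functions $X_\xi(t):=\sup_{s\le t}|x_\xi(s)|$ satisfy $X_\xi(t)\le M_0+\int_0^t(X_\xi+\|X\|)\d s$. Gronwall's lemma, applied first to $\|X\|$ and then to $X_\xi$, gives
\begin{equation}\label{loc}
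 X_\xi(t)\le M_0e^{2t},\qquad |v_\xi(t)|\le\sup_{s\le t}|F_\xi(s)|\le2M_0e^{2t}\qquad\mbox{for }t\ge0.
\end{equation}
So the right-hand side of \eqref{diss} with $t_0=0$ is bounded by a constant. Since $\gamma<1$, this bounds $\|y(t)\|$ and $\int_0^\infty\|F\|^2\d t$. Then \eqref{xy} provides a constant $K$ with
\begin{equation}\label{K}
 \|x(t)\|\le K\qquad\mbox{for all }t.
\end{equation}

Estimate \eqref{K} still allows a small fraction of the agents to be thrown far away. However, if $\psi$ vanishes at infinity, remote agents interact so weakly that they are in the classical nonoscillatory regime, in which the product of rate and delay is at most $1/e$. This is the idea of the following proof.

\begin{proof}[Proof of Theorem \ref{thm:cons}(i)]
Put $a_\xi(t):=\int_\Omega\psi_{\xi\eta}(t)\d m(\eta)$. By \eqref{K} and Chebyshev's inequality, there is a constant $M_1$ such that
\begin{equation}\label{weak}
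 a_\xi(t)\le\sup_{s\ge M_1/2}\psi(s)+\frac{4K^2}{M_1^2}\le\frac1{e\taumax}\qquad\mbox{whenever }|x_\xi(t)|\ge M_1.
\end{equation}
Let $p_\xi:=x_\xi+\taumax v_\xi$. Then $\taumax\dot x_\xi=p_\xi-x_\xi$, so for $0\le s\le t$,
\begin{equation}\label{voc}
 x_\xi(t)=e^{-s/\taumax}x_\xi(t-s)+\frac1{\taumax}\int_{t-s}^te^{-(t-\sigma)/\taumax}p_\xi(\sigma)\d\sigma.
\end{equation}
Using \eqref{loc}, choose $M\ge\max\{M_0,\,M_1+e\taumax(M_1+K)\}$ so that $|p_\xi|\le M$ on $[0,\taumax]$ for all $\xi$. Define the finite, nondecreasing functions
\[
 \delta(t):=\sup_{\xi\in\Omega}\sup_{0\le\sigma\le t}\big(|p_\xi(\sigma)|-M\big)_+,\qquad J(t):=\frac1{\taumax}\int_0^t\delta(\sigma)\d\sigma.
\]
By \eqref{voc}, all opinions up to time $t$ have modulus at most $M+J(t)$.

Let $t\ge\taumax$, $s\in[0,\taumax]$ and $\lambda:=e^{-s/\taumax}\in[1/e,1]$. We claim that
\begin{equation}\label{claim}
 |\lambda x_\xi(t-s)-\taumax F_\xi(t-s)|\le\lambda\,(M+J(t)).
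\end{equation}
If $|x_\xi(t-s)|\ge M_1$, we write, at time $t-s$,
\[
 \lambda x_\xi-\taumax F_\xi=(\lambda-\taumax a_\xi)\,x_\xi+\taumax\int_\Omega\psi_{\xi\eta}\,x_\eta\d m(\eta).
\]
The weights are nonnegative by \eqref{weak} and add up to $\lambda$, which gives \eqref{claim}. If $|x_\xi(t-s)|<M_1$, then \eqref{Fbound} bounds the left-hand side of \eqref{claim} by $\lambda M_1+\taumax(M_1+K)\le\lambda M$.

The last term in \eqref{voc} has modulus at most $(1-\lambda)M+J(t)$. Together with \eqref{claim}, this yields
\[
 |x_\xi(t)-\taumax F_\xi(t-s)|\le M+2J(t).
\]
Integrating with respect to $P_\xi$, we obtain $|p_\xi(t)|\le M+2J(t)$. As $\delta$ vanishes on $[0,\taumax]$, it follows that $\delta\le2J$ on $[0,\infty)$. By Gronwall's lemma $\delta\equiv0$, and hence $|x_\xi(t)|\le M$.
\end{proof}

For the exponential decay we use Lemma \ref{lem:Popov} twice, first for the whole population and then for one agent.

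\begin{proof}[Proof of Theorem \ref{thm:cons}(ii)]
There is a constant $\underline\psi>0$ such that $\psi_{\xi\eta}(t)\ge\underline\psi$ for all $\xi,\eta,t$. If the limit of $\psi$ at infinity is positive, this is immediate. If it is zero, it follows from part (i). By \eqref{loc}, $|x^*|$ is bounded by a constant, so after a translation we may assume $x^*=0$. Fix $\xi\in\Omega$ and set
\[
 h(t):=|x_\xi(t)|^2+\|x(t)\|^2,\qquad H(t_0):=h(t_0)+\int_{t_0-\taumax}^{t_0+\taumax}h(t)\d t.
\]
We shall prove, with $C$ independent of $\xi$, that
\begin{equation}\label{tail}
 \int_{t_0}^\infty h(t)\d t\le CH(t_0)\qquad\mbox{for all }t_0\ge0.
\end{equation}

Since $E\le\|x\|^2$ and $\|F\|\le\|x\|$, the right-hand side of \eqref{diss} is at most $CH(t_0)$. Using $\|F\|^2\le D$ and $\gamma<1$, we get
\[
 \int_{t_0}^\infty D\d t+\int_{t_0-\taumax}^\infty\|F\|^2\d t\le CH(t_0).
\]
Young's convolution inequality, applied to each agent, gives the same bound for the integrals of $\|v\|^2$ and $\|x-y\|^2$ over $(t_0,\infty)$. The variance of $x$ is at most $D/\underline\psi$. Its mean has modulus at most $\|x-y\|$, because $y$ has mean zero. Therefore
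\begin{equation}\label{tail1}
 \int_{t_0}^\infty\big(\|x\|^2+\|v\|^2\big)\d t\le CH(t_0).
\end{equation}

For the chosen agent, put
\[
 \mathcal D:=\int_\Omega\psi_{\xi\eta}|u_{\xi\eta}|^2\d m(\eta),\qquad \mathcal E:=\int_\Omega W(|u_{\xi\eta}|)\d m(\eta).
\]
Then $|F_\xi|^2\le\mathcal D\le2h$ and $0\le\mathcal E\le h$. By \eqref{chain} and the Cauchy-Schwarz inequality,
\begin{align*}
 F_\xi\cdot(x_\xi+qv_\xi)&=\mathcal D+q\dot{\mathcal E}+\int_\Omega\psi_{\xi\eta}\,u_{\xi\eta}\cdot(x_\eta+qv_\eta)\d m(\eta)\\
 &\ge\frac{1+\gamma}2\,\mathcal D+q\dot{\mathcal E}-\frac{\|x+qv\|^2}{2(1-\gamma)}.
\end{align*}
We insert this into Lemma \ref{lem:Popov} and use \eqref{tail1}. The result is $\frac{1-\gamma}2\int_{t_0}^\infty\mathcal D\d t\le CH(t_0)$. Since $|x_\xi|^2\le2\mathcal D/\underline\psi+2\|x\|^2$, this proves \eqref{tail}.

Let $I(t):=\int_t^\infty h(s)\d s$. By \eqref{tail} and \eqref{loc}, $I(-\taumax)\le C$. Averaging \eqref{tail} over $t_0\in[t,t+\taumax]$ gives
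\[
 I(t+2\taumax)\le C\big(I(t-\taumax)-I(t+2\taumax)\big)\qquad\mbox{for }t\ge0.
\]
So $I(t+2\taumax)\le\frac{C}{C+1}I(t-\taumax)$, and $I$ decays exponentially, uniformly in $\xi$. Finally, $x_\xi$ and its derivative $v_\xi$ are square integrable, so for $t\ge0$,
\[
 |x_\xi(t)|^2\le\int_t^\infty\big(|x_\xi|^2+|v_\xi|^2\big)\d s\le I(t)+\int_{t-\taumax}^\infty|F_\xi|^2\d s\le3I(t-\taumax).\qedhere
\]
\end{proof}

\section{Optimality of the delay threshold}\label{sec:opt}

The periodic solutions in Theorem \ref{thm:sharp} come from the construction of Kaplan and Yorke \cite{KY}. We give the details, since our $\psi$ may have compact support.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assumption \eqref{ass:psi} holds with $R:=\sup\{s:\psi(s)>0\}$, so Theorem \ref{thm:main} gives convergence in the two stated cases. In the other cases it suffices to find a nonconstant scalar $4\tau$-periodic solution $w$ of \eqref{eq:w}. Indeed, for a unit vector $\mathbf e$, the functions $x_1=\frac{N-1}Nw\mathbf e$ and $x_2=\dots=x_N=-\frac1Nw\mathbf e$ then solve \eqref{eq:HK}.

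If $\tau=\pi/2$ and $\psi(a)=1$ for some $a>0$, then $\psi=1$ on $[0,a]$, and we take $w(t)=a\cos t$.

Let $\tau>\pi/2$. Put $f(w):=\psi(|w|)w$ and consider the planar system
\begin{equation}\label{KY}
 \dot w=-f(z),\qquad\dot z=f(w),
\end{equation}
which conserves $W(|w|)+W(|z|)$. For $0<A<R$, the level set through $(A,0)$ lies in $[-A,A]^2$ and meets every ray from the origin exactly once. On it the angular velocity is
\[
 \frac{\psi(|w|)w^2+\psi(|z|)z^2}{w^2+z^2}\in[\psi(A),1].
\]
The level set is therefore a periodic orbit. Its period $T(A)$ is continuous in $A$ and tends to $2\pi$ as $A\to0$. Both the system and the orbit are invariant under the rotation $(w,z)\mapsto(-z,w)$. So each quarter turn takes the time $T(A)/4$, and $z(t)=w(t-T(A)/4)$. Thus $w$ solves \eqref{eq:w} with the delay $T(A)/4$.

We claim that $T(A)\to\infty$ as $A\to R$. If $R<\infty$, then $(R,0)$ is an equilibrium of \eqref{KY}, and the claim follows from continuous dependence on the initial point. If $R=\infty$, we use that $w$ moves from $A$ to $0$ in a quarter period. This gives $A\le\frac14T(A)\max_{[0,A]}f$, while $\max_{[0,A]}f=o(A)$ because $\psi$ vanishes at infinity. By the intermediate value theorem, $T(A)=4\tau$ for some $A\in(0,R)$.
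\end{proof}

The threshold is also exact for the mean-field model with the classical influence function, the indicator of $[0,R)$ with $R<\infty$. Let $m$ be nonatomic and $P_\xi=\delta_\tau$ with $\tau\ge\pi/2$, and put $\omega:=\pi/(2\tau)\le1$. Place two groups of mass $\omega/2$ at $\pm\frac R4\cos(\omega t)\,\mathbf e$, and the remaining agents at $2R\,\mathbf e$. Then $F_\xi=\omega x_\xi$ in the two groups and $F_\xi=0$ elsewhere, so this is a nonconstant periodic solution of \eqref{eq:gen}. Together with Theorem \ref{thm:main}, this shows that the opinions converge for all initial data if and only if $\tau<\pi/2$.

\end{document}
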